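\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm m}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BM}{\mathbb{M}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\HO}{\mathrm{H}}
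\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}

\title{Cohomological Mackey formula for $(-1)$-shifted symplectic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We define restriction morphisms on the Donaldson--Thomas cohomology of an oriented $(-1)$-shifted symplectic stack whose quasi-compact open substacks have affine stabilizers and the resolution property. We prove that they satisfy a Mackey formula with cohomological Hall induction, in which the braiding is the Euler class of a summand of the tangent complex. This extends Hennecart's formula for a representation of a reductive group with an invariant function, and it applies to the stack of all coherent sheaves on a projective Calabi--Yau threefold. The proof combines a Mackey formula for arbitrary constructible coefficients on singular stacks with a splitting principle that reduces identities in Donaldson--Thomas cohomology to global critical loci.
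\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Donaldson--Thomas theory of $(-1)$-shifted symplectic stacks}
An oriented $(-1)$-shifted symplectic stack $\CX$ carries a perverse sheaf $\varphi_\CX$, glued from sheaves of vanishing cycles \cite{BBDJS,BBBJ}. Each connected component $\CX_\lambda$ of the stack of graded points of $\CX$ is a stack of the same kind. The work of Kinjo--Park--Safronov \cite{KPS} and Descombes \cite{Des} provides \emph{cohomological Hall induction} morphisms
\[
 \Ind_\lambda\colon\HO^*(\CX_\lambda,\varphi_{\CX_\lambda})\longrightarrow\HO^*(\CX,\varphi_\CX);
\]
see also \cite[\S8.1]{BDIKP}. For sheaves on a Calabi--Yau threefold, these give the product of the cohomological Hall algebra.

Suppose that $\CX$ is the critical locus of a function on $V/G$, where $V$ is a representation of a reductive group $G$. In this case Hennecart \cite{Hen} constructed localized \emph{restriction} morphisms in the opposite direction and proved a Mackey formula for $\Res\circ\Ind$. In the paragraph ``Further directions'' of \cite{Hen}, he asks for restriction morphisms and an explicit Mackey formula for smooth, $(-1)$-shifted symplectic and $0$-shifted symplectic stacks. We answer this question in all three cases, for stacks exhausted by quotients of quasi-projective schemes.

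The definitions of \cite{Hen} use the ambient space $V$: one pulls back vanishing cycles along $V^\lambda\subset V$ and divides by an Euler class of $V$. Neither operation is available on a general $\CX$. Moreover, these operations are morphisms of nonzero degree in a derived category, so they can neither be glued from charts nor compared chart by chart.

\subsection{Earlier restriction morphisms and Mackey formulas}

\subsubsection{Quivers with potential}
Davison \cite{Dav} defined a localized coproduct on the cohomological Hall algebra of a quiver with potential and proved its compatibility with the product. Jindal, Kaubrys and Latyntsev \cite{JKL} construct a vertex coproduct on the same algebras. Orthosymplectic versions appear in \cite{DL}. These are situations with a global potential.

\subsubsection{Two-dimensional categories}
Davison, Hennecart, Kinjo, Schiffmann and Vasserot \cite{DHKSV} construct a coproduct without denominators for $2$-Calabi--Yau categories, such as sheaves on a symplectic surface $S$. They use the threefold $S\times\mathbf A^1$. We do not compare their coproduct with our restriction.

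\subsubsection{Smooth stacks}
Bu and Hennecart \cite{BH} prove a Mackey filtration for induction and restriction \emph{functors} on sheaves over a smooth quasi-compact stack with a good or adequate moduli space. Their filtration is indexed by relative positions in the component lattice, as is our formula. Our statements concern morphisms between cohomology groups of singular stacks, and we do not reprove their theorem. For the ordinary homology of general stacks, operations dual to a restriction are studied in \cite{Bu}.

\subsection{Main results}

\subsubsection{Setting}
We call a stack \emph{admissible} if each of its quasi-compact open substacks is the quotient of a quasi-affine scheme by a reductive group. Examples are quotients of quasi-projective schemes by linearized actions, character stacks, and stacks of coherent sheaves on projective varieties. A component $\lambda$ of the stack of graded points gives a diagram
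\[
 \CX_\lambda\xleftarrow{\ q\ }\CX_\lambda^+\xrightarrow{\ p_\lambda\ }\CX
\]
and a hyperbolic restriction functor $h_\lambda=q_*p_\lambda^!$. A \emph{relative position} of $\lambda$ and $\mu$ is a component $\CX_\nu$ of the stack of $\Z^2$-graded points whose two gradings lie in $\lambda$ and $\mu$. We write $\Pi(\lambda,\mu)$ for the set of relative positions. The subscript $\loc$ means that Euler classes of vector bundles without weight zero are inverted (\S\ref{ss:loc}).

\subsubsection{Arbitrary coefficients}
For any constructible complex $\CF$ on an admissible stack, we define
\[
 \Res^\mu\colon\HO^*(\CX,\CF)\longrightarrow\HO^*(\CX_\mu,h_\mu\CF)_\loc .
\]
The definition involves no presentation of $\CX$. When $p_\lambda$ is proper, there is also an induction $\Ind_\lambda\colon\HO^*(\CX_\lambda,h_\lambda\CF)\to\HO^*(\CX,\CF)$. We write $\Res_\lambda^\nu$ for the restriction of the pair $(\CX_\lambda,h_\lambda\CF)$ and $\Ind_\nu^\mu$ for the induction of the pair $(\CX_\mu,h_\mu\CF)$.

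\begin{theorem}[=Theorem~\ref{t:mackey}]\label{t:A}
Let $\CX$ be admissible and let $p_\lambda$ be proper. There are canonical localized isomorphisms $\tau_\nu\colon h_\mu h_\lambda\CF\to h_\lambda h_\mu\CF$ on the stacks $\CX_\nu$ such that
\[
 \Res^\mu\circ\Ind_\lambda=\sum_{\nu\in\Pi(\lambda,\mu)}\Ind_\nu^\mu\circ\,\tau_\nu\circ\Res_\lambda^\nu .
\]
\end{theorem}

For vanishing cycles on a smooth stack we compute $\tau_\nu$ directly (Corollary~\ref{c:LG}). The main theorem of \cite{Hen} is the case of $V/G$ (\S\ref{ss:Hen}).

\subsubsection{Donaldson--Thomas cohomology}
Now let $\CX$ be oriented $(-1)$-shifted symplectic, with tangent complex $\BT$. By \cite{KPS,Des}, the complex $h_\lambda\varphi_\CX$ is a shift of $\varphi_{\CX_\lambda}$. All the morphisms above therefore act between the spaces $\CH_\lambda=\HO^*(\CX_\lambda,\varphi_{\CX_\lambda})$ and their localizations. The stack $\CX_\nu$ inherits one orientation through $\CX_\lambda$ and another through $\CX_\mu$. The following is our main theorem.

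\begin{theorem}[Mackey formula = Theorem~\ref{t:braiding} and Corollary~\ref{c:DT}]\label{t:B}
Let $\CX$ be an admissible oriented $(-1)$-shifted symplectic stack and let $p_\lambda$ be proper. For each $\nu$ there is a canonical isomorphism $\sigma_\nu$ between the two orientations of $\CX_\nu$, and
\[
 \Res^\mu\Ind_\lambda(x)=\sum_{\nu\in\Pi(\lambda,\mu)}\Ind_\nu^\mu\Bigl(\Eu\bigl(\BT^{\lambda<0,\,\mu>0}\bigr)\cdot\sigma_\nu\Res_\lambda^\nu(x)\Bigr)
\]
in $\CH_{\mu,\loc}$, for every $x\in\CH_\lambda$.
\end{theorem}

The stack need not be a global critical locus, be quasi-compact, or have a good moduli space.

\subsubsection{A splitting principle}
The passage from Theorem~\ref{t:A} to Theorem~\ref{t:B} rests on the following result, in a version for graded points.

\begin{theorem}[=Theorem~\ref{t:split} for $r=0$]\label{t:C}
Let $\CX$ be a connected quasi-compact admissible $(-1)$-shifted symplectic stack, let $K,K'$ be constructible complexes on $\CX$, and let $k_0\in\Z$. There are a smooth affine variety $U$ with an action of a reductive group $H$, an invariant function $f$ on $U$, and a smooth surjection $\pi\colon\Crit(f)/H\to\CX$ compatible with d-critical structures, such that $\pi^*$ is injective on $\Hom(K,K'[k])$ for all $k\leq k_0$.
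\end{theorem}

Thus an identity between morphisms of complexes with rational coefficients can be tested on one well-chosen chart.

\subsection{Connection to other works}
Localization on the fibres of $p_\lambda$ with respect to the grading $\mu$ is the method of \cite{Hen}. It was used for Hall algebras in \cite{Lat}. The principle of \S\ref{s:loc}, that restriction to fixed points commutes with the six operations after localization, goes back to \cite{GKM} and is developed in \cite{Tre,KR}. We prove the form that we need. Comparing two hyperbolic restrictions through the ordinary restriction is the sheaf-theoretic description of the Maulik--Okounkov $R$-matrix \cite{Nak}. Theorem~\ref{t:C} was suggested by the result of Hennion, Holstein and Robalo \cite{HHR} that the moduli of Darboux charts becomes contractible modulo quadratic bundles and isotopies. We do not use their result.

\subsection{Further directions}
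We use the resolution property both to have enough Euler classes and to construct charts. Stacks with good moduli spaces that are not known to have this property are therefore not covered. Also, $\sigma_\nu$ is specified through critical charts. We do not compare it with orientation data chosen in advance on a $3$-Calabi--Yau category. Such a comparison would fix the signs needed to restate Theorem~\ref{t:B} as a bialgebra axiom.

\subsection{Organization of the paper}
Graded and filtered points are reviewed in \S\ref{s:grad}, and localization is set up in \S\ref{s:loc}. Induction and restriction are defined in \S\ref{s:indres}. In \S\ref{s:mackey} we prove Theorem~\ref{t:A} and treat Landau--Ginzburg models. The splitting principle is proved in \S\ref{s:split} and Theorem~\ref{t:B} in \S\ref{s:DT}. We end with examples in \S\ref{s:ex}.

\subsection{Conventions and notations}
\begin{enumerate}
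\item Stacks are algebraic and locally of finite type over $\mathbf C$. Reductive groups are connected.
\item A \emph{complex} without further qualification is a constructible complex of $\Q$-vector spaces, bounded on quasi-compact open substacks. Functors are derived, and Tate twists are omitted.
\item We put $\Hom^k(K,K')=\Hom(K,K'[k])$. A \emph{morphism} is a homogeneous element of $\Hom^*$, so we display shifts only when they matter. The counit $g_!g^!\to\id$ is denoted by $\tr_g$.
\item The vanishing cycle functor $\varphi_f$ is normalized to be perverse exact, and is extended by zero from $f^{-1}(0)$.
\item A derived stack and its classical truncation are denoted by the same letter, except in the proof of Lemma~\ref{l:tangent}. Admissibility, complexes and critical charts refer to the truncation. The tangent complex refers to the derived stack.
\end{enumerate}

\section{The component lattice}\label{s:grad}

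\subsection{Admissible stacks}
\begin{definition}
A stack is \emph{admissible} if every quasi-compact open substack has a \emph{presentation} $Y/G$, with $Y$ quasi-affine of finite type and $G$ reductive.
\end{definition}
Equivalently, the quasi-compact open substacks are quasi-separated, with affine stabilizers and the resolution property \cite{Tot,Gro}. The quotient of a quasi-projective scheme by a linearized action of a linear algebraic group is admissible. Admissible stacks have affine diagonal. From now on, the letters $\CX,\CY,\CU$ denote admissible stacks.

\subsection{Graded and filtered points}
Let $\Theta=\mathbf A^1/\Gm$. Following \cite{HL}, put $\Grad^r\CX=\Map(B\Gm^r,\CX)$, $\Grad=\Grad^1$ and $\Filt\CX=\Map(\Theta,\CX)$. There are morphisms
\[
 u\colon\Grad^r\CX\to\CX,\quad p\colon\Filt\CX\to\CX,\quad q\colon\Filt\CX\to\Grad\CX,\quad s\colon\Grad\CX\to\Filt\CX,
\]
with $qs=\id$ and $ps=u$. The morphism $p$ is representable and separated. The morphism $q$ is quasi-compact and bijective on connected components. For $\lambda\in\pi_0(\Grad\CX)$, which is the set underlying the component lattice of \cite{BHIK}, we denote the components by $\CX_\lambda$ and $\CX_\lambda^+$. For $g\colon\CY\to\CX$ we write $\bar g=\Grad^r(g)$. Perfect complexes on $\Grad^r\CX$ are $\Z^r$-graded. If $E$ is a perfect complex on $\CX$, then $E^{<0}$, $E^{\lambda<0,\mu>0}$, and so on denote the indicated summands of $u^*E$.

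We use the following standard facts; see \cite[\S1]{HL} and \cite{DG,Des}.
\begin{enumerate}
\item[(G1)] If $\CX'\subset\CX$ is open, then $\Grad^r\CX'=u^{-1}\CX'$ and $\Filt\CX'=q^{-1}u^{-1}\CX'$.
\item[(G2)] We have $\Grad^r(Y/G)=\bigsqcup_\nu Y^\nu/G^\nu$ and $\Filt(Y/G)=\bigsqcup_\lambda Y^{\lambda\geq0}/G^{\lambda\geq0}$. The unions run over conjugacy classes of homomorphisms $\Gm^r\to G$ and $\Gm\to G$, and the superscripts denote fixed and attracting loci. If $Y$ is quasi-affine, $Y^{\lambda\geq0}\to Y$ is an immersion. In particular $\Grad^r\CX$ and $\Filt\CX$ are admissible.
\item[(G3)] (Contraction.) For any complex $K$ on $\Filt\CX$, the morphism $q_*K\to s^*K$ is invertible. Hence $\HO^*(q^{-1}\CW,K)\cong\HO^*(\CW,s^*K)$ for every open $\CW\subset\Grad\CX$.
\item[(G4)] If $\pi$ is smooth, then so are $\Grad(\pi)$ and $\Filt(\pi)$. The relative tangent complex of the first is $\BT_\pi^0$. That of the second restricts along $s$ to $\BT_\pi^{\geq0}$. Both are representable if $\pi$ is.
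\end{enumerate}

\subsection{Relative positions}\label{ss:relpos}
Let $\Pi(\lambda,\mu)\subset\pi_0(\Grad^2\CX)$ be the set of components on which the first grading lies in $\lambda$ and the second in $\mu$. For $\nu\in\Pi(\lambda,\mu)$, the stack $\CX_\nu$ is a component of $\Grad\CX_\lambda$ and also of $\Grad\CX_\mu$. Constructions for the first grading carry the subscript $\lambda$, and those for the second carry the subscript $\mu$. For instance, we have $u_\mu\colon\CX_\nu\to\CX_\lambda$ and $u_\lambda\colon\CX_\nu\to\CX_\mu$.

We have $\Grad\Filt\CX=\Map(B\Gm\times\Theta,\CX)=\Filt\Grad\CX$. Under this identification, $\bar p,\bar q,\bar s$ are the morphisms $p,q,s$ of the stack $\Grad\CX$. Consequently
\begin{equation}\label{e:fixed}
 \bar p_\lambda^{\,-1}(\CX_\mu)=\bigsqcup_{\nu\in\Pi(\lambda,\mu)}(\CX_\mu)_\nu^+ .
\end{equation}

\section{Localization of constructible complexes}\label{s:loc}

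\subsection{Localized morphisms}\label{ss:loc}
A perfect complex on an open substack of $\Grad^r\CX$ is \emph{moving} if its weight zero part vanishes. For a connected quasi-compact open $\CW\subset\Grad^r\CX$, let $S_\CW\subset\HO^*(\CW)$ be the multiplicative set of Euler classes of moving vector bundles on $\CW$. For complexes $K,K'$ on an open $\CZ\subset\Grad^r\CX$, we define
\[
 \Hom^*(K,K')_\loc=\varprojlim_{\CW\subset\CZ}\Hom^*(K|_\CW,K'|_\CW)[S_\CW^{-1}],\qquad \HO^*(\CZ,K)_\loc=\Hom^*(\Q,K)_\loc .
\]
The limit is taken degree by degree. Its elements are called \emph{localized morphisms}. They can be composed. The functors $\bar g^*$ and $\bar g^!$ act on them, because $\bar g^*$ preserves moving bundles. By the resolution property, a moving perfect complex $E$ has an invertible Euler class $\Eu(E)$ in the localized cohomology of each component. It depends only on the $K$-theory class of $E$.

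The stack $\CX_\nu$ of \S\ref{ss:relpos} can be regarded as an open substack of $\Grad\CX_\lambda$ or of $\Grad^2\CX$. We speak of the \emph{$\mu$-localization} and the \emph{joint localization} respectively. The former maps to the latter.

\begin{lemma}\label{l:conc}
Let $L$ be a reductive group and $A\to L$ a central homomorphism from a torus. Let $Y$ be an algebraic space of finite type with an $L$-action and no $A$-fixed point. Then there is a representation $R$ of $L$ with $R^A=0$ and $\Eu(R)=0$ in $\HO_L^*(Y)$.
\end{lemma}
\begin{proof}
Let $T\subset L$ be a maximal torus. Stratify $Y$ by finitely many $T$-stable locally closed subsets $Y_i$ with constant stabilizer $T_i$. The image of $A$ is not contained in $T_i$, so some character $\chi_i$ of $T/T_i$ is nontrivial on $A$. Since $T/T_i$ acts freely on $Y_i$, the class $c_1(\chi_i)$ is nilpotent in $\HO_T^*(Y_i)$. Hence a power of $\prod_ic_1(\chi_i)$ vanishes in $\HO_T^*(Y)$. Let $R_i$ be an irreducible representation of $L$ having $\chi_i$ as a weight. Then $A$ acts on $R_i$ by a nontrivial character. As $\HO_L^*(Y)\to\HO_T^*(Y)$ is injective, a sum of enough copies of $\bigoplus_iR_i$ has the required property.
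\end{proof}

\begin{lemma}\label{l:S}
Let $\CW\subset\Grad^r\CX$ be connected, quasi-compact and open.
\begin{enumerate}
\item Let $g\colon\CY\to\CX$ be representable, and let $\CW'\subset\bar g^{-1}\CW$ be connected, quasi-compact and open. Every element of $S_{\CW'}$ divides the pullback of an element of $S_\CW$.
\item If each of $K,K'$ is a shift of a perverse sheaf or of the constant sheaf on $\CW$, then $S_\CW$ acts injectively on $\Hom^*(K,K')$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (G2), $\CW=Z/L$ with $L$ reductive, and $A=\Gm^r$ maps to the centre of $L$ and acts trivially on $Z$.

(1) Let $E$ be a moving bundle on $\CW'$. The complement of its zero section has the form $Y/L$ with $Y^A=\varnothing$. The class $\Eu(R)$ given by Lemma~\ref{l:conc} vanishes on it. By the Gysin sequence, $\Eu(R)$ is a multiple of $\Eu(E)$.

(2) This is the Atiyah--Bott argument. Let $E\neq0$ be a moving bundle, and choose $\Gm\to A$ with no zero weight on $E$. There is a reductive subgroup $L_0\subset L$ such that $\Gm\times L_0\to L$ is an isogeny. Pullback along $B\Gm\times Z/L_0\to\CW$ is fully faithful, since the coefficients are rational. The pullbacks of $K$ and $K'$ come from complexes $K_0,K_0'$ on $Z/L_0$, since $\Gm$ is connected. Thus $\Hom^*(K,K')=\Hom^*(K_0,K_0')\otimes\Q[z]$. The class $\Eu(E)$ is a polynomial in $z$ whose leading coefficient is a nonzero rational number, so it acts injectively.
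\end{proof}

\subsection{The exchange morphism}
Let $g\colon\CY\to\CX$ be representable, separated and of finite type. Over $\CW=Z/L$, the morphism
\[
 c\colon\bar g^{-1}\CW\longrightarrow\CY\times_\CX\CW
\]
has the form $Y^A/L\to Y/L$, so it is a closed immersion. Base change followed by restriction along $c$ gives a natural transformation
\[
 \beta_g\colon u^*g_!\longrightarrow\bar g_!u^* .
\]
Its cone is a $!$-pushforward from $(Y\smallsetminus Y^A)/L$. By Lemma~\ref{l:conc}, an element of $S_\CW$ annihilates this cone. The long exact sequences of $\Hom^*$ then show that $\beta_g$ is invertible after localization. By adjunction and Lemma~\ref{l:S}(1), there is a unique natural localized morphism $\ex_g\colon u^*g^!\to\bar g^!u^*$ such that
\begin{equation}\label{e:ex}
 \tr_{\bar g}\circ\,\bar g_!(\ex_g)\circ\beta_g=u^*\tr_g .
\end{equation}

\begin{proposition}\label{p:ex}
The exchange morphisms have the following properties.
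\begin{enumerate}
\item They are compatible with composition: $\ex_{gg'}=\bar g'^!(\ex_g)\circ\ex_{g'}$.
\item For $r=2$, the morphism $\ex_g$ is the composite of the exchange morphisms for the two gradings, taken in either order.
\item If $g$ is an immersion, $\ex_g$ is the base change morphism of the Cartesian square formed by $g$ and $u$.
\item If $g$ is smooth, identify $g^!,\bar g^!$ with shifts of $g^*,\bar g^*$. Then $\ex_g$ is multiplication by $\Eu(\BT_g^\mov)^{-1}$, where $\BT_g^\mov$ is the part of $u^*\BT_g$ of nonzero weight.
\item If $g$ is an immersion or is smooth, $\ex_g$ is invertible.
\end{enumerate}
\end{proposition}
\begin{proof}
The transformations $\beta$ are compatible with composition, both of the morphisms $g$ and of the morphisms $u$. The composites in (1) and (2) therefore satisfy \eqref{e:ex}, and we conclude by uniqueness. In (3), $c$ is an isomorphism, and \eqref{e:ex} is the definition of the base change morphism.

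In (4), $c$ is a closed immersion between stacks smooth over $\CW$, with normal bundle $\BT_g^\mov$. Its Gysin morphism $\gamma\colon\bar g_!\bar g^!u^*\to u^*g_!g^!$ satisfies $u^*\tr_g\circ\,\gamma=\tr_{\bar g}$. By the self-intersection formula, $\beta_g\gamma$ is $\bar g_!$ of multiplication by $\Eu(\BT_g^\mov)$. Composing \eqref{e:ex} with $\gamma$ gives $\ex_g\cdot\Eu(\BT_g^\mov)=\id$.

For (5), it remains to treat a closed immersion $Y'/G\to Y/G$. Fix $\nu\colon A\to G$, restrict equivariance to $G^\nu$, and let $i\colon Y^\nu\to Y$ be the inclusion. By Lemma~\ref{l:conc}, $\CF\to i_*i^*\CF$ becomes invertible after inverting the Euler class of a moving representation of $G^\nu$. On complexes of the form $i_*K$, the base change morphism is an isomorphism.
\end{proof}

By (1) and (3), $\ex_g$ is compatible with restriction to open substacks of $\CY$. It is therefore defined, with the properties above, even if $g$ is not quasi-compact.

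\section{The induction and restriction morphisms}\label{s:indres}

\subsection{Hyperbolic restriction}
Let $\CF$ be a complex on $\CX$. Its hyperbolic restriction \cite{Bra} is
\[
 h_\lambda\CF=s^*p_\lambda^!\CF\cong q_*p_\lambda^!\CF .
\]
The composite $B\Gm\times\Theta\to B\Gm\times B\Gm\to B\Gm$ of the projection and the multiplication induces a morphism $\hat s\colon\Grad\CX\to\Grad\Filt\CX$. It satisfies $u\hat s=s$ and $\bar p\hat s=\id$. It is an open immersion: in a presentation, it identifies $Y^\lambda/G^\lambda$ with the summand of $\Grad(Y^{\lambda\geq0}/G^{\lambda\geq0})$ indexed by the cocharacter $\lambda$ itself. Restricting $\ex_p$ along $\hat s$, we obtain a natural localized morphism
\[
 a_\lambda=a_\lambda(\CF)\colon h_\lambda\CF\longrightarrow u_\lambda^*\CF .
\]

In a presentation, $p$ is the immersion $j\colon Y^{\lambda\geq0}/G^{\lambda\geq0}\to Y/G^{\lambda\geq0}$ followed by the smooth morphism $Y/G^{\lambda\geq0}\to Y/G$. Proposition~\ref{p:ex} thus shows that $\ex_p$ and $a_\lambda$ are invertible, and that
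\begin{equation}\label{e:a}
 a_\lambda=\Eu(\Fg^{\lambda<0})^{-1}\cdot s^*(j^!\to j^*).
\end{equation}
Here $\Fg$ is the Lie algebra of $G$, and $j^!\to j^*$ is the morphism that forgets supports.

\subsection{Definitions}
\begin{definition}
The \emph{restriction morphism} is
\[
 \Res^\lambda=a_\lambda^{-1}\circ u_\lambda^*\colon\HO^*(\CX,\CF)\longrightarrow\HO^*(\CX_\lambda,h_\lambda\CF)_\loc .
\]
If $p_\lambda$ is proper, the \emph{induction morphism} $\Ind_\lambda$ is the composite
\[
 \HO^*(\CX_\lambda,h_\lambda\CF)\xrightarrow{(s^*)^{-1}}\HO^*(\CX_\lambda^+,p_\lambda^!\CF)\xrightarrow{\ \tr\ }\HO^*(\CX,\CF).
\]
\end{definition}
Both are natural in $\CF$.

Suppose that $p_\lambda$ is proper and let $\nu\in\Pi(\lambda,\mu)$. Then $\bar p_\lambda$ is proper, being the restriction of a base change of $p_\lambda$ to a closed substack. By \eqref{e:fixed}, the induction $\Ind_\nu^\mu$ from $\CX_\nu$ to $\CX_\mu$ is defined for any complex $K$ on $\CX_\mu$. It extends to the $\mu$-localizations:
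\[
 \Ind_\nu^\mu\colon\HO^*(\CX_\nu,h_\lambda K)_\loc\longrightarrow\HO^*(\CX_\mu,K)_\loc .
\]
Indeed, $s^*$ remains bijective after localization, because the opens $q^{-1}\CW'$ are cofinal and $s^*$ identifies $S_{q^{-1}\CW'}$ with $S_{\CW'}$. The trace over $\CW\subset\CX_\mu$ is $\HO^*(\CW)$-linear, so it extends by Lemma~\ref{l:S}(1). Only finitely many components in \eqref{e:fixed} meet the quasi-compact stack $\bar p_\lambda^{\,-1}\CW$. Sums over $\Pi(\lambda,\mu)$ of induced classes are therefore well defined.

\subsection{Functoriality}
Let $\pi\colon\CY\to\CX$ be smooth. We use the letter $\lambda$ both for a component of $\Grad\CY$ and for its image. By (G4) and purity, the identity $p^!\pi^!=\Filt(\pi)^!p^!$ gives an isomorphism
\[
 \theta\colon\bar\pi^*h_\lambda\CF\xrightarrow{\ \sim\ }h_\lambda\pi^*\CF\,[2\rk\BT_\pi^{<0}].
\]

\begin{lemma}\label{l:funct}
The functor $h_\lambda$ and the morphism $a_\lambda$ commute with pushforward along closed immersions and with tensoring by local systems. For a smooth morphism $\pi$, we have
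\[
 a_\lambda(\pi^*\CF)\circ\theta=\Eu(\BT_\pi^{<0})\cdot\bar\pi^*a_\lambda(\CF).
\]
\end{lemma}
\begin{proof}
The first assertion follows from \eqref{e:a}, base change and the projection formula. For the second, we may assume that $\CY=Y'/H$ is given by a presentation. Then $\pi$ is the composite of a smooth separated representable morphism $\CY\to\CX\times BH$ and the projection to $\CX$. The formula is compatible with composition, so we treat the two factors separately.

For the projection, $\BT_\pi=\mathfrak h[1]$, and the formula follows from \eqref{e:a} applied to $Y/(G\times H)$. For representable $\pi$, apply Proposition~\ref{p:ex}(1) and (4) to the two sides of $\pi\circ p=p\circ\Filt(\pi)$ and restrict along $\hat s$. This gives
\[
 \Eu(\BT_\pi^\mov)^{-1}\,a_\lambda(\pi^*\CF)\circ\theta=\Eu(\BT_\pi^{>0})^{-1}\,\bar\pi^*a_\lambda(\CF).\qedhere
\]
\end{proof}

\subsection{Coassociativity}
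For $\nu\in\Pi(\lambda,\mu)$, we define an isomorphism in the joint localization on $\CX_\nu$ by
\[
 a_{\lambda\mu}=u_\mu^*a_\lambda(\CF)\circ a_\mu(h_\lambda\CF)=a_\mu(u_\lambda^*\CF)\circ h_\mu a_\lambda(\CF)\colon h_\mu h_\lambda\CF\longrightarrow u^*\CF .
\]
The two expressions agree by naturality of $a_\mu$. We define $a_{\mu\lambda}\colon h_\lambda h_\mu\CF\to u^*\CF$ symmetrically.

\begin{proposition}
Let $\CX$ be quasi-compact. For $n\gg0$, let $\kappa$ be the component of $\Grad\CX$ obtained from $\nu$ by taking the grading $n\lambda+\mu$. Then $\CX_\kappa=\CX_\nu$, and there is an isomorphism $h_\kappa\CF\cong h_\mu h_\lambda\CF$ under which $\Res^\kappa=\Res_\lambda^\nu\circ\Res^\lambda$ in the joint localization.
\end{proposition}
\begin{proof}
Choose a presentation $Y/G$ and embed $Y$ equivariantly in a representation. For $n\gg0$, a weight of this representation or a root has the same sign on $\kappa$ as on $\lambda$, or as on $\mu$ if it vanishes on $\lambda$. Hence $Y^\kappa=Y^\nu$ and $G^\kappa=G^\nu$. Moreover, the immersion $j'\colon Y^{\kappa\geq0}\to Y^{\lambda\geq0}$ is the base change of $j''\colon(Y^\lambda)^{\mu\geq0}\to Y^\lambda$ along $Y^{\lambda\geq0}\to Y^\lambda$.

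The base change morphism $s_\lambda^*j'^!\to j''^!s_\lambda^*$ is invertible, since contraction identifies it with the isomorphism $(q_\lambda)_*j'^!\cong j''^!(q_\lambda)_*$. This gives $h_\kappa\CF\cong h_\mu h_\lambda\CF$, compatibly with forgetting supports. Since $\Fg^{\kappa<0}=\Fg^{\lambda<0}\oplus\Fg^{\lambda=0,\mu<0}$, formula \eqref{e:a} gives $a_\kappa=a_{\lambda\mu}$. Finally, $\Res_\lambda^\nu\circ\Res^\lambda=a_{\lambda\mu}^{-1}\circ u^*$ by definition.
\end{proof}

\section{Cohomological Mackey formula with arbitrary coefficients}\label{s:mackey}

\subsection{The braiding operators}
Let $\nu\in\Pi(\lambda,\mu)$. Restrict $\ex_{p_\lambda}$ to the component $(\CX_\mu)_\nu^+$ of \eqref{e:fixed}, and pull it back along $\bar s\colon\CX_\nu\to(\CX_\mu)_\nu^+$. Since $u\bar s=su$, we obtain a $\mu$-localized isomorphism
\[
 \epsilon_\nu\colon u_\mu^*h_\lambda\CF\longrightarrow h_\lambda u_\mu^*\CF .
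\]

\begin{definition}
The \emph{braiding} $\tau_\nu$ is the $\mu$-localized isomorphism
\[
 h_\mu h_\lambda\CF\xrightarrow{a_\mu(h_\lambda\CF)}u_\mu^*h_\lambda\CF\xrightarrow{\ \epsilon_\nu\ }h_\lambda u_\mu^*\CF\xrightarrow{h_\lambda a_\mu(\CF)^{-1}}h_\lambda h_\mu\CF .
\]
\end{definition}

\begin{lemma}\label{l:ratio}
In the joint localization, $a_{\mu\lambda}\circ\tau_\nu=a_{\lambda\mu}$.
\end{lemma}
\begin{proof}
By the definitions, we must show that $a_\lambda(u_\mu^*\CF)\circ\epsilon_\nu=u_\mu^*a_\lambda(\CF)$. Embed $\CX_\nu$ in $\Grad^2(\CX_\lambda^+)$ by $\Grad(\hat s)$, and consider on it the exchange morphism of $p_\lambda$ for $r=2$. We compute this morphism in two ways using Proposition~\ref{p:ex}(2). Taking first the grading $\mu$ and then $\lambda$ gives the left-hand side. Taking first $\lambda$ gives $u_\mu^*a_\lambda(\CF)$, followed by the exchange morphism of $\bar p_\lambda\hat s=\id$, which is the identity.
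\end{proof}

\subsection{Mackey formula}
\begin{theorem}\label{t:mackey}
Let $\CF$ be a complex on an admissible stack $\CX$. Let $\lambda,\mu\in\pi_0(\Grad\CX)$, with $p_\lambda$ proper. Then
\[
 \Res^\mu\circ\Ind_\lambda=\sum_{\nu\in\Pi(\lambda,\mu)}\Ind_\nu^\mu\circ\,\tau_\nu\circ\Res_\lambda^\nu
\]
as maps $\HO^*(\CX_\lambda,h_\lambda\CF)\to\HO^*(\CX_\mu,h_\mu\CF)_\loc$.
\end{theorem}
\begin{proof}
Write $x=s^*\tilde x$ with $\tilde x\in\HO^*(\CX_\lambda^+,p_\lambda^!\CF)$. Since $p_\lambda$ and $\bar p_\lambda$ are proper, $\beta_{p_\lambda}$ is the usual base change morphism for $*$-pushforwards. It therefore takes the restriction of $\tilde x$ over $\CX_\mu$ to the class $u^*\tilde x$ on $\bar p_\lambda^{\,-1}(\CX_\mu)$. Equation \eqref{e:ex} then gives
\[
 u_\mu^*\Ind_\lambda(x)=\tr_{\bar p_\lambda}\bigl(\ex_{p_\lambda}(u^*\tilde x)\bigr).
\]
We decompose the right-hand side according to \eqref{e:fixed}. On the component indexed by $\nu$, the class $\ex_{p_\lambda}(u^*\tilde x)$ pulls back along $\bar s$ to $\epsilon_\nu(u_\mu^*x)$. Hence
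\[
 u_\mu^*\Ind_\lambda(x)=\sum_\nu\Ind_\nu^\mu\bigl(\epsilon_\nu(u_\mu^*x)\bigr),
\]
where the inductions have coefficients in $u_\mu^*\CF$. Now apply $a_\mu(\CF)^{-1}$. Induction is natural in the coefficients and linear over the cohomology of its target, so
\[
 \Res^\mu\Ind_\lambda(x)=\sum_\nu\Ind_\nu^\mu\bigl(h_\lambda a_\mu(\CF)^{-1}\,\epsilon_\nu(u_\mu^*x)\bigr).
\]
It remains to substitute $u_\mu^*x=a_\mu(h_\lambda\CF)\Res_\lambda^\nu(x)$.
\end{proof}

\subsection{Landau--Ginzburg models}\label{ss:LG}
Let $\CU$ be a smooth admissible stack with a regular function $f$. We also write $f$ for its pullbacks to $\Grad^r\CU$ and $\Filt\CU$. This is unambiguous, since $f\circ p=f\circ u\circ q$. The natural transformation $u^*\varphi_f\to\varphi_fu^*$ gives the usual pullback
\[
 \rho\colon u^*\varphi_f\Q_\CU\longrightarrow\varphi_f\Q_{\Grad^r\CU},
\]
which is compatible with composition. The stack $\CU_\lambda^+$ and the morphism $q$ are smooth. With $d=\rk\BT_\CU^{\lambda<0}$, we define
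\[
 \zeta\colon\varphi_f\Q_{\CU_\lambda}=s^*q^*\varphi_f\Q\cong s^*\varphi_f\Q_{\CU_\lambda^+}\cong s^*\varphi_fp^!\Q_\CU[2d]\longrightarrow h_\lambda\varphi_f\Q_\CU[2d].
\]
This morphism is invertible, because hyperbolic restriction commutes with vanishing cycles (\cite{Ric}; see \cite{Des} for stacks). Under $\zeta$, the induction $\Ind_\lambda$ is the usual composite $p_*q^*$ in critical cohomology. Indeed, the last arrow in $\zeta$ is adjoint to the morphism $p_!\varphi_fp^!\to\varphi_f$ which defines $p_*$.

\begin{proposition}\label{p:LG}
We have $\rho\circ a_\lambda\circ\zeta=\Eu(\BT_\CU^{\lambda<0})$.
\end{proposition}
\begin{proof}
We may assume that $\CU=U/G$ and use \eqref{e:a}. After shrinking the target of $j$, we may assume that $j$ is closed. The composite
\[
 \varphi_fj^!\to j^!\varphi_f\to j^*\varphi_f\to\varphi_fj^*
\]
is $\varphi_f$ applied to $j^!\to j^*$. To see this, apply $j_*$, which commutes with $\varphi_f$: both morphisms become $\varphi_fj_*j^!\to\varphi_f\to\varphi_fj_*j^*$.

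On the constant sheaf, $j^!\to j^*$ is multiplication by the Euler class of the normal bundle of $j$. This bundle restricts along $s$ to $T_U^{\lambda<0}$. The remaining part of $\rho$ is the pullback $s^*\varphi_f\Q\to\varphi_f\Q$. It is inverse to the first isomorphism in $\zeta$, because $qs=\id$. Altogether we obtain $\Eu(T_U^{\lambda<0})/\Eu(\Fg^{\lambda<0})$, as required.
\end{proof}

For a perfect complex or $K$-theory class $E$ on a component of $\Grad^2$, put
\[
 E^{-+}=E^{\lambda<0,\mu>0},\qquad E^{+-}=E^{\lambda>0,\mu<0},\qquad k_{\lambda\mu}(E)=\Eu(E^{\lambda<0})\Eu(E^{\lambda=0,\mu<0}).
\]
Cancelling common factors gives
\begin{equation}\label{e:k}
 \frac{k_{\lambda\mu}(E)}{k_{\mu\lambda}(E)}=\frac{\Eu(E^{-+})}{\Eu(E^{+-})}.
\end{equation}
Let $\zeta_{\lambda\mu}=h_\mu(\zeta)\circ\zeta\colon\varphi_f\Q_{\CU_\nu}\to h_\mu h_\lambda\varphi_f\Q_\CU$. Proposition~\ref{p:LG} for $\CU$ and for $\CU_\lambda$, together with the naturality of $a_\mu$, gives
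\begin{equation}\label{e:LG2}
 \rho\circ a_{\lambda\mu}\circ\zeta_{\lambda\mu}=k_{\lambda\mu}(\BT_\CU).
\end{equation}

\begin{corollary}\label{c:LG}
Under the isomorphisms $\zeta$, Theorem~\ref{t:mackey} for $\CF=\varphi_f\Q_\CU$ holds with
\[
 \Res^\lambda=\frac{\rho\circ u_\lambda^*}{\Eu(\BT_\CU^{\lambda<0})},\qquad\tau_\nu=\frac{\Eu(\BT_\CU^{-+})}{\Eu(\BT_\CU^{+-})}.
\]
\end{corollary}
\begin{proof}
The first formula follows from Proposition~\ref{p:LG}. The second holds in the joint localization by Lemma~\ref{l:ratio}, \eqref{e:k} and \eqref{e:LG2}. It then holds in the $\mu$-localization by Lemma~\ref{l:S}(2).
\end{proof}

For $f=0$, this is a Mackey formula for the ordinary cohomology of smooth admissible stacks.

\section{A splitting principle}\label{s:split}
In this section, $\CX$ is an admissible $(-1)$-shifted symplectic stack with tangent complex $\BT$.

\subsection{Critical charts}
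We recall the theory of d-critical structures \cite{Joy}. Let $Y\subset U$ be a closed subscheme of a smooth scheme, with ideal $I$. A d-critical structure on $Y$ determines a section $f+I^2$ of $\mathcal O_U/I^2$, where $f$ vanishes on $Y^{\mathrm{red}}$ and $df\in I\Omega_U$. This section is compatible with changes of embedding, and we say that $f$ \emph{represents} the structure. D-critical structures pull back along smooth morphisms. The stack $\CX$ has a canonical one \cite[Theorem~3.18]{BBBJ}.

A \emph{critical chart} $(\CU,f,\pi)$ of $\CX$ consists of a smooth stack $\CU$, a function $f$ on $\CU$, and a smooth morphism $\pi\colon\CR=\Crit(f)\to\CX$ such that $f$ represents the pulled back d-critical structure. We call the chart \emph{affine} if $\CU=U/H$ with $U$ affine and $H$ reductive. We need three known results, in which $Y$ is a scheme smooth over $\CX$.
\begin{enumerate}
\item[(D1)] If $y\in Y\subset U$, if $\dim U=\dim T_yY$, and if $f$ represents the d-critical structure, then $Y=\Crit(f)$ near $y$ \cite[Proposition~2.7]{Joy}.
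\item[(D2)] Consider two descriptions of $Y$ as the critical locus of a function representing its d-critical structure. \'Etale locally, and after adding nondegenerate quadratic forms in new variables, they are related by an isomorphism inducing the identity of $Y$ \cite[\S2.3]{Joy}.
\item[(D3)] \'Etale locally, $Y\to\CX$ is the truncation of a smooth morphism from a derived scheme $\mathbf Y$ to the derived stack $\CX$ with the following property. There is a morphism from $\mathbf Y$ to the derived critical locus of a function $g$, which is an isomorphism on truncations, and the pullbacks to $\mathbf Y$ of the two symplectic forms are equivalent. The function $g$ represents the d-critical structure \cite[Theorems~2.10 and~3.18]{BBBJ}.
\end{enumerate}
In \cite{BBBJ}, (D3) is stated for an atlas of minimal dimension at a given point of $\CX$. Any smooth $Y\to\CX$ is \'etale locally the product of such an atlas with an affine space, and one pulls $g$ back to the product.

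\subsection{The tangent complex on a chart}
A critical chart is only required to respect classical data. The next lemma shows that an affine chart nevertheless determines the $K$-theory class of $\BT$.

\begin{lemma}\label{l:tangent}
Let $Y$ be an affine scheme with an action of a reductive group $H$, and let $\pi\colon Y/H\to\CX$ be smooth.
\begin{enumerate}
\item There is an $H$-equivariant perfect complex $\BE$ on $Y$ of amplitude $[-1,0]$ whose fibre at each point $y$ has cohomology $T_yY$ in degree $-1$ and $T_y^*Y$ in degree $0$, as representations of the stabilizer.
\item If $\pi$ belongs to an affine critical chart $(U/H,f,\pi)$, then in $K_0(Y/H)$ we have
\[
 \pi^*[\BT]=N-N^\vee,\qquad\text{where }N=[\BT_{U/H}]-[\BT_\pi].
\]
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof, complexes are equivariant quasi-coherent complexes on $Y$. Since $Y$ is affine and $H$ is reductive, $\Ext^i(P,K)=0$ whenever $P$ is perfect of amplitude $\geq a$, $K$ lies in degrees $\leq b$, and $i>b-a$.

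\emph{Construction of $\BE$.} Let $\BL$ and $\BL^{\mathrm{cl}}$ be the pullbacks to $Y$ of the cotangent complexes of the derived stack and of its truncation $\CX$. Let $\Omega=\Omega_{Y/\CX}$, a vector bundle. The cone of $\BL\to\BL^{\mathrm{cl}}$ lies in degrees $\leq-2$. The connecting morphism $\Omega[-1]\to\BL^{\mathrm{cl}}$ therefore has a lift $\delta\colon\Omega[-1]\to\BL$, and the space of lifts is connected. Let $\BM$ be the cone of $\delta$. It maps to the cotangent complex of $Y$ with cone in degrees $\leq-2$. Thus $\BM$ lies in degrees $\leq0$ and $\CH^0(\BM)=\Omega_Y$.

The symplectic form identifies $\BL^\vee[1]$ with $\BL$. Let $\gamma\colon\BM^\vee[1]\to\BL\to\BM$ be the resulting composite. The dual of $\delta$ is a morphism $\BL\to\Omega^\vee[2]$ with fibre $\BM^\vee[1]$. It extends to $\BM$, because $\Ext^3(\Omega,\Omega^\vee)=0$. Let $\BE$ be the fibre of the extension. We obtain triangles
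\[
 \Omega^\vee[1]\to\BE\xrightarrow{\,b\,}\BM,\qquad\BM^\vee[1]\xrightarrow{\,c\,}\BE\to\Omega,\qquad\text{with }bc=\gamma .
\]
The first shows that $\BE$ lies in degrees $\leq0$, and the dual of the second shows that $\BE^\vee$ lies in degrees $\leq1$. So $\BE$ has amplitude $[-1,0]$. Moreover, $b$ and $c^\vee$ induce identifications
\begin{equation}\label{e:ident}
 \CH^0(\BE)\cong\Omega_Y\cong\CH^1(\BE^\vee).
\end{equation}
Top cohomology sheaves commute with passage to fibres. This proves (1). We also have $[\BE]=[\BL]+[\Omega]-[\Omega^\vee]$.

\emph{Reduction to a local statement.} In the situation of (2), let $\BH=[T_U|_Y\to\Omega_U|_Y]$ be the Hessian complex of $f$. Its self-duality gives identifications as in \eqref{e:ident}. Call a morphism $\BH\to\BE$ \emph{compatible} if it respects both identifications. A compatible morphism is an isomorphism on every fibre, and hence an isomorphism. If an equivariant one exists, then
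\[
 [\BL]=[\Omega_U]-[T_U]-[\Omega]+[\Omega^\vee]=N^\vee-N,
\]
because $N=[T_U]-[\Omega^\vee]$. Dualizing gives (2).

Forget equivariance. The compatible morphisms form the preimage of an $H$-invariant element under the $H$-equivariant $\mathcal O(Y)$-linear map
\[
 \Hom_Y(\BH,\BE)\longrightarrow\Hom_Y(\CH^0\BH,\CH^0\BE)\oplus\Hom_Y(\CH^1\BE^\vee,\CH^1\BH^\vee).
\]
This map commutes with flat base change. By faithful flatness and the Reynolds operator, it suffices to find a compatible morphism \'etale locally and without equivariance. Adding a nondegenerate quadratic form adds an acyclic summand to $\BH$ and preserves the identifications. By (D2), we may therefore replace $f$ with the function $g$ of (D3).

\emph{The local statement.} By the uniqueness of the lift $\delta$, the cotangent complex of $\mathbf Y$ restricts on $Y$ to $\BM$, compatibly with the morphisms from $\BL$ and to $\Omega_Y$. The morphism of (D3) gives $b'\colon\BH\to\BM$ and its transpose $c'\colon\BM^\vee[1]\to\BH$. These induce the identifications \eqref{e:ident} for $\BH$. The equivalence of the two forms says that $b'c'=\gamma$.

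Since $\Ext^2(\BH,\Omega^\vee)=0$, we can write $b'=b\vartheta$ for some $\vartheta\colon\BH\to\BE$. Then $b(\vartheta c'-c)=0$, so $\vartheta c'-c$ factors through $\Omega^\vee[1]$. Composition with $c'$ is a bijection
\[
 \Hom(\BH,\Omega^\vee[1])=\Gamma(\CH^1(\BH^\vee)\otimes\Omega^\vee)\longrightarrow\Gamma(\CH^0(\BM)\otimes\Omega^\vee)=\Hom(\BM^\vee[1],\Omega^\vee[1]).
\]
We can thus modify $\vartheta$ by a morphism factoring through $\Omega^\vee[1]$ so that $\vartheta c'=c$, while keeping $b\vartheta=b'$. This $\vartheta$ is compatible.
\end{proof}

\subsection{Charts that detect morphisms}

\begin{theorem}[Splitting principle]\label{t:split}
Let $r\geq0$, let $\CW\subset\Grad^r\CX$ be connected, quasi-compact and open, let $K,K'$ be complexes on $\CW$, and let $k_0\in\Z$. There exist
\begin{itemize}
\item an affine critical chart $(\CU,f,\pi\colon\CR\to\CX)$,
\item a connected quasi-compact open $\widetilde\CW\subset\Grad^r\CR$ on which $\bar\pi$ restricts to a surjection $\varpi\colon\widetilde\CW\to\CW$,
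\item finitely many classes $b_j\in\HO^{d_j}(\widetilde\CW)$, with $b_0=1$ and $d_j>0$ for $j\neq0$,
\end{itemize}
such that for all $k\leq k_0$ the map
\[
 \bigoplus_j\Hom^{k-d_j}(K,K')\longrightarrow\Hom^k(\varpi^*K,\varpi^*K'),\qquad(\alpha_j)\longmapsto\sum_jb_j\cdot\varpi^*\alpha_j,
\]
is bijective.
\end{theorem}

\begin{proof}
The chart will parametrize perturbations of one function representing the d-critical structure. The fibres of $\varpi$ will be stacks of nondegenerate quadratic forms of varying ranks. After adding many variables, their cohomology in low degrees no longer depends on these ranks. Fix an integer $m\geq1$, to be specified at the end.

\emph{Reduction to an affine scheme.} We use an equivariant form of Jouanolou's device \cite{Jou}. Let $Y$ be a quasi-affine $G$-scheme. Embed it as an invariant open subset of an affine $G$-scheme $\bar Y$. Choose a finite-dimensional $G$-stable subspace $M\subset\mathcal O(\bar Y)$ with zero set $\bar Y\smallsetminus Y$. Then
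\[
 \{(y,\phi)\in\bar Y\times M:\phi(y)=1\}
\]
is an affine scheme and an equivariant bundle of affine spaces over $Y$. Its fixed locus under a torus is again such a bundle over the fixed locus of $Y$. Pullback along these bundles is fully faithful on complexes.

We may therefore assume given a smooth morphism $Y/G\to\CX$, with $Y$ affine and $G$ reductive, and replace $\CW$ by $Z/G^\nu$. Here $\nu\colon A=\Gm^r\to G$ is a homomorphism and $Z\subset Y^\nu$ is open, connected and $G^\nu$-stable. Embed $Y$ as a closed subscheme of a representation $U_0$ of $G$. The d-critical structure of $Y$ is $G$-invariant. By reductivity, it is represented by an invariant polynomial $f_0$ on $U_0$.

\emph{The additional variables.} Let $\Sigma$ be the set of characters of $A$ consisting of $0$, the weights of $U_0$, and their opposites. Write $\Sigma=\{0\}\sqcup\Sigma_+\sqcup-\Sigma_+$. For $y\in Z$, let $r_\chi(y)$ be the multiplicity of $\chi$ in $U_0/T_yY$. By Lemma~\ref{l:tangent}(1), the integer $\dim(T_yY)_\chi-\dim(T_yY)_{-\chi}$ is the rank of a weight space of $\BE|_Z$. Hence $r_\chi-r_{-\chi}$ is constant on $Z$. We can thus choose a representation $V=\bigoplus_{\chi\in\Sigma}V_\chi$ of $A$ such that
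\begin{equation}\label{e:balance}
 \dim V_\chi\geq m,\qquad\dim V_\chi+r_\chi(y)=\dim V_{-\chi}+r_{-\chi}(y)\qquad(\chi\in\Sigma,\ y\in Z).
\end{equation}
Put $H=G\times\GL(V)$, and let $\tilde\nu\colon A\to H$ be given by $\nu$ and the action on $V$. Its centralizer is $G^\nu\times L'$, where $L'=\prod_\chi\GL(V_\chi)$.

\emph{The chart.} Let $U_1=U_0\oplus V$ and let $J$ be the ideal of $Y\times\{0\}$ in $U_1$. The pullback of $f_0$ to $U_1$ still represents the d-critical structure of $Y$. Choose a finite-dimensional $H$-stable subspace $W\subset J^2$ that generates the ideal $J^2$. Define an $H$-invariant function on $U_1\times W$ by
\[
 f(x,w)=f_0(x)+w(x).
\]
For $w\in W$, the partial derivatives of $f_0+w$ generate an ideal $J_w\subset J$. The Hessian of $f_0+w$ at a point $y\in Y$ therefore descends to a quadratic form on
\[
 E_y=U_1/T_yY=(U_0/T_yY)\oplus V .
\]
Call $(y,w)$ \emph{good} if this form is nondegenerate.

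We claim that $(y,w)$ is good if and only if $J_w=J$ near $y$. If $J_w=J$ near $y$, the kernel of the Hessian is $T_yY$, so $(y,w)$ is good. Conversely, suppose that $(y,w)$ is good. The derivatives of $f_0+w$ along a complement of $T_yY$ then cut out a subscheme $U'\supset Y$ which is smooth at $y$, of dimension $\dim T_yY$. By (D1), the critical locus of $(f_0+w)|_{U'}$ is $Y$ near $y$. This critical locus contains the subscheme defined by $J_w$, so $J\subset J_w$ near $y$. The claim follows.

By the claim and Nakayama's lemma, the good pairs are those at which the derivatives of $f$ along $U_1$ generate the pullback of $J$. They form an $H$-stable open subscheme $R\subset Y\times W$. The derivatives of $f$ along $W$ lie in $J^2$. Hence $R$ is an open subscheme of $\Crit(f)$. Let $U$ be the complement of $\Crit(f)\smallsetminus R$ in $U_1\times W$. Then $R=\Crit(f|_U)$, the morphism $R/H\to Y/G$ is smooth, and $f\equiv f_0$ modulo $J^2$. So $(U/H,f)$ is a critical chart of $\CX$.

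The scheme $U$ is quasi-affine. Applying Jouanolou's device to $U$ makes the chart affine and does not affect the other assertions. It is therefore enough to prove those for the present chart.

\emph{The fibres.} Put
\[
 \widetilde\CW=\bigl(R\cap(Z\times W^{\tilde\nu})\bigr)/(G^\nu\times L'),
\]
and fix $y\in Z$. The image of $J$ in the cotangent space of $U_1$ at $y$ is $E_y^*$. Since $W$ generates $J^2$, the Hessian map $W\to\Sym^2E_y^*$ is surjective. It is equivariant for $A$ and $L'$, so it remains surjective on $A$-invariants. The fibre $\varpi^{-1}(y)$ is thus a bundle of affine spaces over $Q_y/L'$, where $Q_y$ is the variety of nondegenerate $A$-invariant quadratic forms on $E_y$.

By \eqref{e:balance}, $Q_y$ is nonempty. It is homogeneous under $\prod_{\chi\in\Sigma}\GL(E_{y,\chi})$, with stabilizer
\[
 \Gamma_y=\mathrm O(E_{y,0})\times\prod_{\chi\in\Sigma_+}\GL(E_{y,\chi}).
\]
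In particular, the smooth morphism $\varpi$ is surjective with connected fibres, and $\widetilde\CW$ is connected. The morphism $Q_y/L'\to B\Gamma_y$ is a bundle with fibre $\prod_\chi\GL(E_{y,\chi})/\GL(V_\chi)$. Up to homotopy, this fibre is a product of complex Stiefel manifolds, and it is $2m$-connected because $\dim V_\chi\geq m$. Therefore
\[
 \HO^i(\varpi^{-1}(y))\cong\HO^i(B\Gamma_y)\qquad\text{for }i\leq2m .
\]
The rational cohomology of $B\Gamma_y$ is freely generated by the even Chern classes of $E_{y,0}$ and the Chern classes of $E_{y,\chi}$ for $\chi\in\Sigma_+$. On $Q_y/L'$, the bundle $E_{y,\chi}$ is the sum of $V_\chi$ and a trivial bundle.

Let $b_j\in\HO^{d_j}(\widetilde\CW)$ be the monomials of degree at most $2m$ in the classes $c_{2i}(V_0)$ and $c_i(V_\chi)$, for $i\geq1$ and $\chi\in\Sigma_+$. We have shown that they restrict to a basis of $\HO^{\leq2m}(\varpi^{-1}(y))$ for every $y\in Z$.

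\emph{The Leray--Hirsch argument.} Let $C=\varpi_!\varpi^!\Q$, a complex in degrees $\leq0$ which may be unbounded below. Since $\varpi$ is smooth, the stalk of $\CH^{-i}(C)$ at $y$ is $\HO_i(\varpi^{-1}(y))$. For the same reason, the projection formula gives
\[
 \Hom^k(\varpi^*K,\varpi^*K')=\Hom^k(K\otimes C,K').
\]
The classes $b_j$ define a morphism $C\to\bigoplus_j\Q[d_j]$. By the previous step, it is an isomorphism on $\CH^{-i}$ for $i\leq2m$, and its target has no other cohomology. Its fibre $C'$ therefore lies in degrees $\leq-2m-1$.

Suppose that $K$ lies in degrees $\leq a$ and $K'$ in degrees $\geq b$. Then $\Hom^k(K\otimes C',K')=0$ for $k\leq2m+b-a$. The map in the statement is thus bijective in this range. We choose $m$ with $2m+b-a\geq k_0$.
\end{proof}

\section{Mackey formula for Donaldson--Thomas cohomology}\label{s:DT}

\subsection{The Donaldson--Thomas sheaf}
Let $\CX$ be an admissible $(-1)$-shifted symplectic stack with an orientation $o$. We use the following two results.
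\begin{enumerate}
\item[(P1)] There is a perverse sheaf $\varphi_\CX=\varphi_{\CX,o}$, functorial in $o$, with the following description \cite{BBDJS}, \cite[Theorem~4.8]{BBBJ}. On every critical chart,
\[
 \pi^*\varphi_\CX[\dim\pi]\cong\varphi_f\Q_\CU[\dim\CU]\big|_\CR\otimes_{\{\pm1\}}O,
\]
where $O$ is the $\{\pm1\}$-torsor of isomorphisms between the pulled back orientation and the canonical orientation of $\Crit(f)$. For charts which are stacks, see \cite{Des}.
\item[(P2)] The stack $\CX_\lambda$ is $(-1)$-shifted symplectic, with an induced orientation $o_\lambda$. A critical chart $(\CU,f,\pi)$ of $\CX$ gives a critical chart $(\Grad\CU,f,\bar\pi)$ of $\Grad\CX$, with torsor $u^*O$. There is an isomorphism
\[
 \varphi_{\CX_\lambda,o_\lambda}\cong h_\lambda\varphi_{\CX,o}[\rk\BT^{\lambda<0}],
\]
whose pullback to such a chart is $\theta^{-1}\circ\zeta$, up to sign.
\end{enumerate}
Statement (P2) is the integral isomorphism of Kinjo--Park--Safronov \cite{KPS}. Its Verdier dual is \cite[Theorem~1.2]{Des}. It is constructed by gluing the isomorphisms on charts.

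We apply \S\ref{s:indres} to $\CF=\varphi_\CX$ and identify hyperbolic restrictions using (P2). With $\CH_\lambda=\HO^*(\CX_\lambda,\varphi_{\CX_\lambda})$, we obtain
\[
 \Ind_\lambda\colon\CH_\lambda\longrightarrow\HO^*(\CX,\varphi_\CX),\qquad\Res^\lambda\colon\HO^*(\CX,\varphi_\CX)\longrightarrow\CH_{\lambda,\loc}.
\]
The first is defined when $p_\lambda$ is proper, and is by construction the cohomological Hall induction of \cite{KPS,BDIKP}.

\subsection{The braiding operators}
Let $\nu\in\Pi(\lambda,\mu)$. Let $o_{\lambda\mu}$ and $o_{\mu\lambda}$ be the orientations of $\CX_\nu$ induced through $\CX_\lambda$ and $\CX_\mu$, and let $\Phi,\Phi'$ be the corresponding perverse sheaves. Applying (P2) twice identifies $h_\mu h_\lambda\varphi_\CX$ and $h_\lambda h_\mu\varphi_\CX$ with shifts of $\Phi$ and $\Phi'$. The braiding thus becomes a $\mu$-localized morphism $\tau_\nu\colon\Phi\to\Phi'$. Its degree is $\rk\BT^{-+}-\rk\BT^{+-}$, which equals $2\rk\BT^{-+}$ since $\BT^{+-}\cong(\BT^{-+})^\vee[-1]$.

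\begin{theorem}\label{t:braiding}
There is a unique isomorphism of perverse sheaves $\sigma_\nu\colon\Phi\to\Phi'$ such that
\[
 \tau_\nu=\Eu\bigl(\BT^{\lambda<0,\,\mu>0}\bigr)\cdot\sigma_\nu .
\]
It is induced by a unique isomorphism of orientations $o_{\lambda\mu}\cong o_{\mu\lambda}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:S}(2), $\sigma_\nu$ is unique on every connected quasi-compact open $\CW\subset\CX_\nu$. Morphisms of perverse sheaves glue, so it suffices to construct it on such a $\CW$.

\emph{The choice of a chart.} On $\CW$, write
\[
 \Eu(\BT^{-+})^{-1}\,\tau_\nu=\alpha/e .
\]
Here $e$ is the Euler class of a bundle that is moving for $\mu$. It has some degree $k\geq0$, and $\alpha\in\Hom^k(\Phi,\Phi')$. We apply Theorem~\ref{t:split} with $r=2$, $K=\Phi$, $K'=\Phi'$ and $k_0=k$. The denominator $e$ is thus fixed before the chart is chosen. Put $N=[\BT_\CU]-[\BT_\pi]$.

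\emph{The computation on the chart.} We work in the joint localization on $\widetilde\CW$. Applying Lemma~\ref{l:funct} to $\pi$ and to $\Grad(\pi)$ gives
\[
 a_{\lambda\mu}(\pi^*\varphi_\CX)\circ\theta_{\lambda\mu}=k_{\lambda\mu}(\BT_\pi)\cdot\varpi^*a_{\lambda\mu}(\varphi_\CX),
\]
where $\theta_{\lambda\mu}=h_\mu(\theta)\circ\theta$. By (P1), $\pi^*\varphi_\CX$ differs from $\varphi_f\Q_\CU$ only by a shift, a twist by a local system, and pushforward along the closed immersion $\CR\to\CU$. By the first part of Lemma~\ref{l:funct}, equation \eqref{e:LG2} applies to it:
\[
 \rho\circ a_{\lambda\mu}(\pi^*\varphi_\CX)\circ\zeta_{\lambda\mu}=k_{\lambda\mu}(\BT_\CU).
\]
Let $\iota_{\lambda\mu}=\zeta_{\lambda\mu}^{-1}\theta_{\lambda\mu}$. This is an isomorphism, defined without localization, from $\varpi^*\Phi$ to a shift of $\varphi_f\Q\otimes_{\{\pm1\}}u^*O$. The last two equations, and their analogues with $\lambda$ and $\mu$ exchanged, give
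\[
 \rho\circ\varpi^*a_{\lambda\mu}=k_{\lambda\mu}(N)\cdot\iota_{\lambda\mu},\qquad\rho\circ\varpi^*a_{\mu\lambda}=k_{\mu\lambda}(N)\cdot\iota_{\mu\lambda}.
\]
The morphism $\rho$ is the same in both formulas. Lemma~\ref{l:ratio} and \eqref{e:k} now yield
\[
 \varpi^*\tau_\nu=\frac{\Eu(N^{-+})}{\Eu(N^{+-})}\cdot\iota_{\mu\lambda}^{-1}\iota_{\lambda\mu}.
\]
By Lemma~\ref{l:tangent}(2), $\varpi^*[\BT^{-+}]=N^{-+}-(N^{+-})^\vee$. Therefore
\begin{equation}\label{e:sigma}
 \varpi^*\tau_\nu=\varpi^*\Eu(\BT^{-+})\cdot\tilde\sigma,\qquad\text{where }\tilde\sigma=(-1)^{\rk N^{+-}}\,\iota_{\mu\lambda}^{-1}\iota_{\lambda\mu}.
\end{equation}
The morphism $\tilde\sigma\colon\varpi^*\Phi\to\varpi^*\Phi'$ is an isomorphism of degree zero.

\emph{Descent.} Equation \eqref{e:sigma} says that $\varpi^*\alpha=\varpi^*e\cdot\tilde\sigma$ after localization. Since $\varpi^*\Phi$ and $\varpi^*\Phi'$ are shifted perverse sheaves, the equality holds before localization, by Lemma~\ref{l:S}(2).

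Perverse sheaves have no morphisms of negative degree. Theorem~\ref{t:split} in degree $0$ thus shows that $\tilde\sigma=\varpi^*\sigma_\nu$ for a unique $\sigma_\nu\colon\Phi\to\Phi'$. This is an isomorphism because $\varpi$ is surjective. Theorem~\ref{t:split} in degree $k$ then gives $\alpha=e\cdot\sigma_\nu$, which is the required formula.

\emph{Orientations.} The isomorphisms $o_{\lambda\mu}\to o_{\mu\lambda}$ form a $\{\pm1\}$-torsor on $\CX_\nu$. By (P1), this torsor maps equivariantly to the sheaf of isomorphisms $\Phi\to\Phi'$. The map is injective because $\Phi$ has full support: the vanishing cycles of the constant sheaf are nonzero at every critical point of the zero fibre \cite{AC}. By (P2), $\iota_{\lambda\mu}$ and $\iota_{\mu\lambda}$ are, up to sign, the isomorphisms (P1) for the two orientations. So $\tilde\sigma$ is induced by an isomorphism of the pulled back orientations. Thus $\sigma_\nu$ lies in the image of the torsor after the smooth surjective base change $\varpi$, and hence on $\CW$.
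\end{proof}

\subsection{Mackey formula}
\begin{corollary}[Mackey formula]\label{c:DT}
Let $\CX$ be an admissible oriented $(-1)$-shifted symplectic stack. Let $\lambda,\mu\in\pi_0(\Grad\CX)$, with $p_\lambda$ proper. For all $x\in\CH_\lambda$, we have
\[
 \Res^\mu\Ind_\lambda(x)=\sum_{\nu\in\Pi(\lambda,\mu)}\Ind_\nu^\mu\Bigl(\Eu\bigl(\BT^{\lambda<0,\,\mu>0}\bigr)\cdot\sigma_\nu\Res_\lambda^\nu(x)\Bigr)\quad\text{in }\CH_{\mu,\loc}.
\]
Here $\Res_\lambda^\nu$ is the restriction of the oriented stack $(\CX_\lambda,o_\lambda)$, and $\Ind_\nu^\mu$ is the induction of $(\CX_\mu,o_\mu)$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{t:mackey} to $\varphi_\CX$. Induction and restriction are natural in the coefficients, so (P2) allows us to replace $h_\lambda\varphi_\CX$ and $h_\mu\varphi_\CX$ with $\varphi_{\CX_\lambda}$ and $\varphi_{\CX_\mu}$. The braiding is given by Theorem~\ref{t:braiding}.
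\end{proof}

\section{Examples}\label{s:ex}

\subsection{Representations of reductive groups}\label{ss:Hen}
We use the notation of \cite{Hen}. Let $\CU=V^F/(G^F\times T')$, and choose cocharacters $\lambda,\mu$ in cells $C,C'\preceq F$ of the Coxeter complex. By (G2), the relative positions are the pairs $(w\lambda,\mu)$ with
\[
 w\in\mathsf W^{\langle C'\rangle}\backslash\mathsf W^F/\mathsf W^{\langle C\rangle}.
\]
The class $\Eu(\BT_\CU^{\mu<0})$ is the kernel $k_{C',F}$. The restriction of Corollary~\ref{c:LG} is therefore the morphism $\Res_F^{C'}$ of \cite{Hen}. At the position $w$, the classes $k_{\lambda\mu}(\BT_\CU)$ and $k_{\mu\lambda}(\BT_\CU)$ are the kernels of the Tits products $wC\circ C'$ and $C'\circ wC$. By \eqref{e:k}, the braiding is
\[
 \tau_\nu=k_{wC\circ C',F}/k_{C'\circ wC,F},
\]
as in \cite{Hen}. Finally, the localization used in \cite{Hen} injects into ours by Lemma~\ref{l:S}(2). Corollary~\ref{c:LG} thus contains the main theorem of \cite{Hen}.

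\subsection{Coherent sheaves on a Calabi--Yau threefold}
Let $X$ be a smooth projective threefold with trivial canonical bundle, and let $\CX$ be the stack of all coherent sheaves on $X$. It is $(-1)$-shifted symplectic and has an orientation \cite{JU}. It is admissible, since its quasi-compact open substacks are quotients of open subsets of Quot schemes.

Graded points of $\CX$ are graded sheaves. Take $\lambda$ and $\mu$ with weights in $\{0,1\}$, so that $\CX_\lambda$ and $\CX_\mu$ are components of $\CX\times\CX$. The stack $\CX_\lambda^+$ parametrizes short exact sequences whose subsheaf has weight $1$. The morphism $p_\lambda$ is a component of a relative Quot scheme, so it is proper. The induction $\Ind_\lambda$ is the Hall product, and $\Res^\mu$ plays the role of a localized coproduct.

A relative position is a component of $\CX^4$. It parametrizes sheaves $(E_{ij})_{i,j\in\{0,1\}}$, where $i$ is the $\lambda$-weight and $j$ is the $\mu$-weight. Since $\BT_E=\mathrm{RHom}_X(E,E)[1]$, the Mackey formula reads
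\[
 \Res^\mu\Ind_\lambda(x)=\sum_\nu\Ind_\nu^\mu\left(\frac{\sigma_\nu\Res_\lambda^\nu(x)}{\Eu\bigl(\mathrm{RHom}_X(E_{10},E_{01})\bigr)}\right).
\]
This is the analogue for $X$ of the compatibility between product and coproduct proved in \cite{Dav} for quivers with potential.

\subsection{Quasi-smooth and $0$-shifted symplectic stacks}
Let $\CY$ be an admissible quasi-smooth derived stack. Let $\CX=\mathrm T^*[-1]\CY$, with its canonical orientation. On truncations, $\CX\to\CY$ is affine. Hence $\CX$ is admissible, and $\Filt\CX\to\Filt\CY\times_\CY\CX$ is a closed immersion. In particular, $p_\lambda$ is proper for $\CX$ if it is proper for $\CY$.

We have $\CX_\lambda=\mathrm T^*[-1]\CY_\lambda$, with its canonical orientation \cite{BDIKP}. Dimensional reduction \cite{Kin} identifies $\CH_\lambda$ with the Borel--Moore homology $\HO^{\mathrm{BM}}_*(\CY_\lambda)$, up to regrading. We transport induction and restriction along these identifications. Each $\sigma_\nu$ is now an automorphism of an orientation on a connected stack, so it is a sign. Since $[\BT_\CX]=[\BT_\CY]-[\BT_\CY^\vee]$, Corollary~\ref{c:DT} gives a Mackey formula in Borel--Moore homology with braiding
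\[
 \tau_\nu=\pm\frac{\Eu(\BT_\CY^{-+})}{\Eu(\BT_\CY^{+-})}.
\]
If $\CY$ is $0$-shifted symplectic, then $\BT_\CY^{+-}\cong(\BT_\CY^{-+})^\vee$. The Euler classes then cancel up to sign, and the formula becomes
\[
 \Res^\mu\circ\Ind_\lambda=\sum_{\nu\in\Pi(\lambda,\mu)}\pm\Ind_\nu^\mu\circ\Res_\lambda^\nu .
\]

\end{document}
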